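# On Exact Factorization of Seiberg-Witten Theories on Ellipsoid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every Higgs branch residue of the ellipsoid partition function of $\mathcal N=2$ $U(N)$ SQCD factorizes exactly. It is a finite sum of products of an $S^2_b$ correlator and an $S^2_{1/b}$ correlator of the two vortex theories, for any number of flavors and any winding numbers. The whole interaction between the vortices is one explicit polynomial, independent of the gauge coupling. For $U(2)$ with four flavors we reduce this polynomial to the determinant of a single 0d Fermi multiplet. This proves, for all Liouville degenerate operators, the equivalence of the chiral and Fermi couplings of two vortex theories that is expected from the conjectures of Gomis, Le Floch, Pan and Peelaers.

## 1 Introduction

Localization often gives two expressions for one partition function: an integral over the Coulomb branch, and a sum over Higgs vacua dressed by vortices. On the four dimensional ellipsoid [2], the terms of the second expression carry two sets of winding numbers $\vec m,\vec n$ [1, 3]. They count vortices wrapping two spheres $S_b^2$ and $S^2_{1/b}$ that meet at the poles.

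Chen and Tsai [1] showed that the classical and one-loop parts of each term split into $b$ and $1/b$ dependent factors. For $\vec n=0$ they identified the whole term with the $S_b^2$ partition function of 2d $\mathcal N=(2,2)$ SQCD with an adjoint chiral multiplet (SQCDA). When both sets of vortices are present, the instanton sum did not split.

Pan and Peelaers [4] later recognized this sum as two SQCDA theories coupled by 0d chiral multiplets (see also [5]). There the two vortex sums remain tied by a denominator, and the so-called small Young diagrams come from additional poles. Gomis, Le Floch, Pan and Peelaers [6] conjectured that the same defect has a second description with one 0d Fermi multiplet. They established the equivalence for $N=2$ and unit winding numbers.

In this note we go beyond these results in three ways.

First, we remove both the denominator and the small diagrams. For all $N$, $N_f\ge N$, $\vec m$ and $\vec n$, the instanton sum equals two decoupled vortex sums with one polynomial insertion, equation (3.6).

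Second, we include the one-loop factors and both poles of the ellipsoid. The approximate factorization of [1] then becomes the exact identity (4.2).

Finally, for $N=2$ and $N_f=4$ we prove the Fermi description for all winding numbers, equation (5.1). We do so with each defect described by SQCDA.

Section 2 sets up the residues and the operators that add and remove boxes. Section 3 evaluates the instanton sum, and Section 4 compares it with the two-sphere partition functions. Section 5 treats $U(2)$. Appendix A contains the proof of a lemma, and Appendix B two simple tests.

## 2 Higgs branch residues on $S^4_{b^2}$

### 2.1 Instanton weights at the poles

Put $\epsilon_1=b>0$, $\epsilon_2=1/b$ and $Q=\epsilon_1+\epsilon_2$. In the variables $a_A=i\hat a_A$ and $\mu_I=-i\hat\mu_I-Q/2$, the Coulomb branch integrand of [1, 2] is

$$
(q\bar q)^{-\frac12\sum a_A^2}\,e^{16\pi^2\hat\zeta\sum a_A}\,
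\frac{\prod_{A\ne A'}\Upsilon(a_A-a_{A'})}{\prod_{A,I}\Upsilon(a_A-\mu_I)}\;Z(q)\,Z(\tilde q),\qquad \tilde q=(-1)^{N_f}\bar q . \tag{2.1}
$$

We use the homogeneous Nekrasov weights, which differ from those of [1] by a constant per box, and we include the sign in $\tilde q$. These choices only rescale the counting parameters. With them the elementary constant $\mathbb Z^{\rm cross}$ of [1] does not appear.

Choose $N$ of the masses, $\mu_1,\dots,\mu_N$, and write the other $L=N_f-N$ as $\nu_f-Q$. Define

$$P(x)=\prod_{A=1}^N(x-\mu_A),\qquad R(x)=\prod_{f=1}^L(x-\nu_f).$$

The poles are at $a_A=\mu_A-m_A\epsilon_1-n_A\epsilon_2$. We set $m=\sum m_A$ and $n=\sum n_A$, and call $(\vec m,\vec n)$ a vacuum. The residue is

$$\mathcal R_{\vec m,\vec n}=\mathcal C_{\vec m,\vec n}\,Z_{\vec m,\vec n}(q)\,Z_{\vec m,\vec n}(\tilde q),$$

where $\mathcal C$ is the residue of the classical and one-loop factors. Throughout, $b$ and the masses are generic, and all series in $q$ are formal.

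The function $Z=\sum_Yq^{|Y|}z(Y)$ is a sum over $N$-tuples of Young diagrams. To the box in row $r$ and column $s$ of $Y_A$ we assign $\xi=a_A+r\epsilon_1+s\epsilon_2$, and we define

$$
\mathcal Y_Y(x)=\prod_A(x-a_A)\prod_{\square\in Y}\chi(x-\xi_\square),\qquad \chi(x)=\frac{(x+\epsilon_1)(x+\epsilon_2)}{x(x+Q)} .
$$

This function has simple poles at the values $\xi$ of the removable boxes and simple zeros at the values $\xi-Q$ of the addable boxes.

Write $z=\omega\,\rho_R$ with $\rho_R(Y)=\prod_\square R(\xi_\square)$. The weight $\omega$ obeys $\omega(\emptyset)=1$ and the standard recursion [7]

$$
\omega(Y+\square)\,\operatorname*{Res}_{x=\xi}\mathcal Y_{Y+\square}=-\,\omega(Y)\operatorname*{Res}_{x=\xi-Q}\frac{P}{\mathcal Y_Y}, \tag{2.2}
$$

which also fixes our sign of $q$. Only *hook* tuples contribute, namely those in which $Y_A$ avoids the box $(m_A+1,n_A+1)$ [1].

For a hook tuple, with $Y^\vee$ the transpose, define

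$$
u_{(A,r)}=a_A+r\epsilon_1+Y_{A,r}\,\epsilon_2\quad(r\le m_A),\qquad
v_{(A,s)}=a_A+s\epsilon_2+\max(Y^\vee_{A,s},m_A)\,\epsilon_1\quad (s\le n_A).
$$

We label these $u_1,\dots,u_m$ and $v_1,\dots,v_n$. Telescoping the product in $\mathcal Y$ along the first $m_A$ rows, and then along the remaining columns, gives

$$
\Psi(x):=\frac{\mathcal Y_Y(x)}{P(x)}=\prod_{i=1}^m\frac{x-u_i+\epsilon_1}{x-u_i}\prod_{j=1}^n\frac{x-v_j+\epsilon_2}{x-v_j}. \tag{2.3}
$$

Let $Y_0$ be the tuple of $m_A\times n_A$ rectangles. Following [4], a hook tuple is *large* if it contains $Y_0$, and *small* otherwise. Large tuples correspond to pairs $k,l$ of tuples of partitions:

$$
u_{(A,r)}=\mu_A-(m_A-r)\epsilon_1+k_{A,r}\,\epsilon_2,\qquad v_{(A,s)}=\mu_A-(n_A-s)\epsilon_2+l_{A,s}\,\epsilon_1 . \tag{2.4}
$$

These are also the coordinates at the poles $(\vec m,0)$ and $(0,\vec n)$. We denote the weights there by $\omega^u\rho_R^u$ and $\omega^v\rho_R^v$. They are the SQCDA vortex weights [1].

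### 2.2 Adding and removing boxes

Let $T_i$ shift $u_i$ by $\epsilon_2$, and let $T_j$ shift $v_j$ by $\epsilon_1$. For a function $\pi(x)$ define

$$
\mathcal F[\pi]=\sum_i\pi(u_i)\Big(\operatorname*{Res}_{u_i}\Psi\Big)T_i^{-1}+\sum_j\pi(v_j)\Big(\operatorname*{Res}_{v_j}\Psi\Big)T_j^{-1},
$$

$$
E=-\sum_i\Big(\operatorname*{Res}_{u_i-\epsilon_1}\Psi^{-1}\Big)T_i-\sum_j\Big(\operatorname*{Res}_{v_j-\epsilon_2}\Psi^{-1}\Big)T_j .
$$

These are rational versions of the deformed Macdonald-Ruijsenaars operators [8]. The residue theorem gives $E1=c:=m\epsilon_1+n\epsilon_2$.

We write $\mathcal F^u[\pi]$ and $\mathcal F^v[\pi]$ for the same operators with the $v$'s, respectively the $u$'s, deleted from $\Psi$. We put $\mathcal F^0=\mathcal F^u+\mathcal F^v$. When the argument is omitted, $\pi=P$. A polynomial is called *symmetric* if it is symmetric in the $u$'s and in the $v$'s.

On any hook tuple the points $u_i-\epsilon_1$ and $v_j-\epsilon_2$ are distinct. So $E$ is regular there, and it acts by adding a box with coefficient $-\operatorname{Res}P/\mathcal Y$.

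Let $\Lambda$ be the algebra of polynomials in $u,v$ generated by the Laurent coefficients of $\Psi$ at infinity. For $g\in\Lambda$ and polynomial $\pi$,

$$
\mathcal F[\pi]g=\oint_\infty\frac{dx}{2\pi i}\,\pi(x)\Psi(x)\;g\big[\Psi(\,\cdot\,)/\chi(\,\cdot\,-x)\big].
$$

The last factor is a polynomial in $x$, so $\mathcal F[\pi]$ preserves $\Lambda$. At every hook tuple, large or small, the integral gives

$$
\big(\mathcal F[Pf]\,g\big)(Y)=\sum_{\square\ \rm removable}f(\xi)\Big(\operatorname*{Res}_{\xi}\mathcal Y_Y\Big)\,g(Y-\square). \tag{2.5}
$$

We use (2.5) for arbitrary functions of $Y$. Since $\Lambda$ separates hook tuples, identities between difference operators carry over to such functions. Likewise $\mathcal F^0[\pi]$ preserves symmetric polynomials, and $\mathcal F^0[Pf]$ acts on large tuples by removing a box from $k$ or $l$.

The recursion (2.2) says that $E$ and $\mathcal F$ are adjoint:

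$$
\sum_Yq^{|Y|}\omega\,(Eg)\,F=q^{-1}\sum_Yq^{|Y|}\omega\,g\,(\mathcal FF). \tag{2.6}
$$

Finally, set

$$
D=\prod_{i,j}(u_i-v_j+\epsilon_2)(v_j-u_i+\epsilon_1).
$$

If $Y_{A,m_A}=s-1<n_A$, then $u_{(A,m_A)}-v_{(A,s)}+\epsilon_2=0$. So $D$ vanishes on small tuples. On large tuples it is nonzero by (2.4).

By (2.2) and (2.3), the ratio of weights for the step $T_i$ depends on the $v$'s only through $D/T_iD$, and similarly for $T_j$. We recover the formula of [4] for large tuples:

$$
\omega(Y)D(Y)=\omega(Y_0)D(Y_0)\,\omega^u(k)\,\omega^v(l). \tag{2.7}
$$

## 3 Explicit evaluation of the instanton sum

### 3.1 Removing the small diagrams

The key identity is

$$
(E-c)^{mn}D=(mn)!\,\kappa,\qquad \kappa=\prod_{r=1}^m\prod_{s=1}^n(r\epsilon_1+s\epsilon_2). \tag{3.1}
$$

**Proof.** As in [8], call a symmetric polynomial $g$ *quasi-invariant* if, for every $y$, it takes equal values at $(u_i,v_j)=(y+Q,\,y+\epsilon_2)$ and $(y+\epsilon_1,\,y+Q)$. The polynomial $D$ vanishes at both points, so it is quasi-invariant.

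The operator $E$ preserves this class. The poles of $Eg$ at $u_i=u_{i'}$ and $v_j=v_{j'}$ cancel by symmetry. On $u_i-\epsilon_1=v_j-\epsilon_2$ the coefficients of $T_i$ and $T_j$ have opposite residues, because $E1=c$, and there $T_ig=T_jg$. So $Eg$ is a polynomial.

Moreover, the two special points have the same $\Psi$. At each of them one of the coefficients of $T_i,T_j$ vanishes. The other equals $-\operatorname{Res}_y\Psi^{-1}$ and multiplies the value of $g$ at $(y+Q,y+Q)$. All remaining terms agree by quasi-invariance. So $Eg$ is quasi-invariant.

The leading term of $(E-c)g$ is $\big(\sum\partial_{u_i}+\sum\partial_{v_j}\big)g$. Hence $E-c$ lowers the degree of a translation invariant $g$ by at least two, and it preserves translation invariance. Since $\deg D=2mn$, the left side of (3.1) is a constant.

We evaluate it for $N=1$ on the empty diagram. As $D$ vanishes on small diagrams, (2.2) gives $\omega(Y_0)D(Y_0)(\mathcal F^{mn}1)(Y_0)$. For $N=1$ we have $\mathcal F1=\oint\mathcal Y=|Y|$, so the last factor is $(mn)!$. The $U(1)$ hook formula gives $\omega(Y_0)=\kappa/H$, with

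$$H=\prod_{r=0}^{m-1}\prod_{s=0}^{n-1}\big((s+1)\epsilon_2-r\epsilon_1\big)\big((r+1)\epsilon_1-s\epsilon_2\big).$$

By (2.4), $D(Y_0)=H$. This proves (3.1). ∎

Now define the finite difference operator

$$
S[\pi]=\frac1{(mn)!}\sum_{p=0}^{mn}(-1)^p\binom{mn}{p}\,\mathcal F^0[\pi]^{\,p}\,\mathcal F[\pi]^{\,mn-p},\qquad S=S[P]. \tag{3.2}
$$

Iterated commutators of this form were used by Berest and Chalykh to construct shift operators for Calogero-Moser systems [9]. For any function $F$ of hook tuples we claim

$$
\sum_{Y\ \rm hook}q^{|Y|}\omega\,F=\frac{\omega(Y_0)D(Y_0)}{\kappa}\,q^{|Y_0|-mn}\sum_{k,l}q^{|k|+|l|}\,\omega^u(k)\,\omega^v(l)\,(SF)(k,l). \tag{3.3}
$$

To see this, insert (3.1) on the left and use (2.6). This produces the summand $q^{|Y|}\omega D\,(q^{-1}\mathcal F-c)^{mn}F$, up to the factor $(mn)!\,\kappa$. Only large tuples survive, and (2.7) applies to them.

Next use (2.6) with $g=1$ at the poles $(\vec m,0)$ and $(0,\vec n)$. It shows that, under the decoupled sum, multiplying by $c$ is the same as applying $q^{-1}\mathcal F^0$ on the left. Expanding the power gives (3.3).

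### 3.2 The polynomial kernel

Write $S[1]=\sum s_{\alpha\beta}(u,v)\prod_iT_i^{-\alpha_i}\prod_jT_j^{-\beta_j}$. The following facts are proved in Appendix A.

**Lemma.**

(a) The $s_{\alpha\beta}$ have degree at most $-mn$. To leading order, $\sum s_{\alpha\beta}\tau^\alpha\sigma^\beta$ equals $\prod_{i,j}(\tau_i-\sigma_j)/(u_i-v_j)$.

(b) We have $S\mathcal F=\mathcal F^0S$, and for every $\nu$

$$S\,\mathcal F[P\cdot(x-\nu)]=\big(\mathcal F^u[P\cdot(x-\nu-n\epsilon_2)]+\mathcal F^v[P\cdot(x-\nu-m\epsilon_1)]\big)S .$$

(c) $s_{\alpha\beta}=0$ unless all $\alpha_i\le n$ and all $\beta_j\le m$.

Put $\Pi_R=\Pi^u_R\Pi^v_R$, where

$$\Pi_R^u=\prod_i\prod_{t=0}^{n-1}R(u_i-t\epsilon_2),\qquad \Pi_R^v=\prod_j\prod_{t=0}^{m-1}R(v_j-t\epsilon_1).$$

We abbreviate $\rho_{x-\nu}$ and $\Pi_{x-\nu}$ to $\rho_\nu$ and $\Pi_\nu$. Our kernel is

$$
K_R(u,v)=\Pi_R\cdot S[P/R]\,1 . \tag{3.4}
$$

By (c), $\Pi_R$ clears every factor $1/R$, so $K_R$ is a polynomial in the $\nu_f$. Now expand $P/R$ in inverse powers of the $\nu_f$. Every coefficient is a polynomial in $x$ divisible by $P$. By Section 2.2, every coefficient of $K_R$ is therefore a symmetric polynomial in $u,v$. So $K_R$ is a symmetric polynomial, and by (a) its degree is at most $(N_f-1)mn$.

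The same expansion, together with (2.5), shows that $S\rho_R=\rho_RK_R/\Pi_R$ on large tuples. Telescoping gives

$$
\frac{\rho_R}{\Pi_R}=\frac{\rho_R(Y_0)}{\Pi_R(Y_0)}\prod_f\rho^u_{\nu_f+n\epsilon_2}\,\rho^v_{\nu_f+m\epsilon_1}. \tag{3.5}
$$

We denote the decoupled double vortex sum by

$$
\langle g\rangle_{\nu;\,\nu'}=\sum_{k,l}q^{|k|+|l|}\,\omega^u\omega^v\prod_f\rho^u_{\nu_f}\rho^v_{\nu'_f}\;g(u,v).
$$

Taking $F=\rho_R$ in (3.3), we obtain our first result.

**Result 1.** *For all $N$, $N_f\ge N$, $\vec m$ and $\vec n$,*

$$
Z_{\vec m,\vec n}(q)=\frac{z(Y_0)D(Y_0)}{\kappa\,\Pi_R(Y_0)}\;q^{|Y_0|-mn}\;\big\langle K_R\big\rangle_{\nu+n\epsilon_2;\ \nu+m\epsilon_1}. \tag{3.6}
$$

*The polynomial $K_R$ is independent of $q$, and it depends on the vacuum only through $m$ and $n$.*

For $m=n=1$ the kernel is the Bezoutian

$$K_R=\frac{P(u)R(v)-P(v)R(u)}{u-v}.$$

By (a), the general kernel is the product of these Bezoutians over all pairs $(i,j)$, plus terms of lower degree in $u,v$ and the masses.

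## 4 Comparison with the $S_b^2$ and $S^2_{1/b}$ partition functions

For symmetric polynomials $f,\tilde f$ in the $u_i$, define

$$
\langle f,\tilde f\rangle_{\vec m}=\frac{\mathcal C_{\vec m,0}}{\mathcal C_{0,0}}\Big(\sum_kq^{|k|}\omega^u\rho_R^u\,f\Big)\Big(\sum_k\tilde q^{|k|}\omega^u\rho_R^u\,\tilde f\Big). \tag{4.1}
$$

For $f=\tilde f=1$, Section 4 of [1] identifies this with the contribution of the vacuum $\vec m$ to the $S_b^2$ partition function of $U(m)$ SQCDA, up to normalization and a redefinition of the FI parameter. Up to a constant shift, $bu_i$ is the value of $i\sigma_i\pm B_i/2$ at the corresponding pole. So $f$ and $\tilde f$ are twisted chiral and anti-chiral operators at the two poles of $S^2_b$. We define $\langle g,\tilde g\rangle_{\vec n}$ on $S^2_{1/b}$ in the same way.

**Result 2.** *Write $K_R=\sum_pf_p(u)\,g_p(v)$ as a finite sum of products of symmetric polynomials. Then*

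$$
\mathcal R_{\vec m,\vec n}=\frac{\mathcal C_{0,0}}{\kappa^2(q\tilde q)^{mn}}\sum_{p,p'}\langle f_p,f_{p'}\rangle_{\vec m}\;\langle g_p,g_{p'}\rangle_{\vec n}. \tag{4.2}
$$

*The first correlator has masses $\nu_f+n\epsilon_2$ and the second has masses $\nu_f+m\epsilon_1$.*

Nothing outside the correlators depends on the vacuum. Summing (4.2) at fixed $m,n$ therefore gives the same formula with the full two-sphere correlators.

**Proof.** Given (3.6), only the prefactors need to be compared. Let $t_i=e^{\epsilon_i}$ and $\mathsf p=(1-t_1)(1-t_2)$. For a character $\sum c_ye^y$, put $\Upsilon[\sum c_ye^y]=\prod\Upsilon(y+\delta)^{c_y}$. We send $\delta\to0$ at the end. The shift relations of $\Upsilon$ give

$$\Upsilon[\mathsf p\,e^y]=-(y+\delta)^2 .$$

Introduce the characters

$$W=\sum_Ae^{a_A},\qquad B=\sum_\square e^{\xi-Q},\qquad M=\sum_{A=1}^Ne^{\mu_A},\qquad M_{\rm all}=\sum_{I=1}^{N_f}e^{\mu_I},$$

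and set $X(\mathsf S)=\mathsf S\mathsf S^*-\mathsf SM_{\rm all}^*$. Then $\Upsilon[X(W)]$ tends to $\Upsilon'(0)^N$ times the one-loop residue. Expanding,

$$
X(W-\mathsf pB)=X(W)+\mathsf p\,(BM_{\rm all}^*-T_Y),\qquad T_Y=BW^*+\frac{WB^*}{t_1t_2}-\mathsf p^*BB^* .
$$

Here $T_Y$ is the tangent character, so the second term contributes $(-1)^{N_f|Y|}z(Y)^2$.

Take $Y=Y_0$. By (2.3), $W-\mathsf pB=M-U-V$, with

$$U=(1-t_1^{-1})\sum_ie^{u_i},\qquad V=(1-t_2^{-1})\sum_je^{v_j}.$$

The characters $M-U$ and $M-V$ are the values of $W$ at the poles $(\vec m,0)$ and $(0,\vec n)$. Since $X$ is quadratic,

$$
X(M-U-V)=X(M-U)+X(M-V)-X(M)+UV^*+VU^* .
$$

We have $UV^*=-\mathsf p\sum e^{u_i-v_j-\epsilon_1}$ and $VU^*=-\mathsf p\sum e^{v_j-u_i-\epsilon_2}$. These two terms contribute $D(Y_0)^{-2}$.

The classical factor splits in the same way, with cross term $(q\bar q)^{-|Y_0|}$. Altogether,

$$
\frac{\mathcal C_{\vec m,\vec n}}{\mathcal C_{0,0}}\,(q\tilde q)^{|Y_0|}z(Y_0)^2D(Y_0)^2=\frac{\mathcal C_{\vec m,0}}{\mathcal C_{0,0}}\cdot\frac{\mathcal C_{0,\vec n}}{\mathcal C_{0,0}} . \tag{4.3}
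$$

The $\nu_f$ enter $\mathcal C_{\vec m,0}/\mathcal C_{0,0}$ only through $\Upsilon[U\sum_fe^{Q-\nu_f}]$. The ratio of its values at $\nu$ and at $\nu+n\epsilon_2$ is

$$
\Upsilon\Big[\mathsf p\sum_{i,f}\sum_{t=0}^{n-1}e^{u_i-t\epsilon_2-\nu_f}\Big]\ \to\ (-1)^{mnL}\,\Pi^u_R(Y_0)^2 . \tag{4.4}
$$

The same holds on the $v$ side, and the two signs cancel. Substituting (3.6) at $q$ and at $\tilde q$ now gives (4.2). ∎

## 5 $U(2)$ SQCD and a single Fermi multiplet

For $N=2$ the kernel can be traded for a product of linear factors. Define

$$
\Theta=\prod_{i,j}(u_i+v_j-\mu_1-\mu_2),\qquad \hat\nu=\mu_1+\mu_2+Q-n\epsilon_2-\nu .
$$

**Result 3.** *For $N=2$, $N_f=4$ and all $\vec m,\vec n$,*

$$
Z_{\vec m,\vec n}(q)=\frac{z(Y_0)D(Y_0)}{\kappa\,\Pi^u_R(Y_0)}\;q^{|Y_0|-mn}\,(1-q)^{\Delta}\;\big\langle\Theta\big\rangle_{\nu+n\epsilon_2;\ \hat\nu}, \tag{5.1}
$$

*where $\Delta=n\epsilon_2(\nu_1+\nu_2-\mu_1-\mu_2-Q+m\epsilon_1+n\epsilon_2)$.*

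We prove this in four steps.

**The kernel for $R=1$.** We claim that $K_1=\Theta$. By Lemma (a), both have degree $mn$ and leading term $\prod(u_i+v_j)$.

Take the vacuum $\vec m=(m,0)$, $\vec n=(0,n)$, where $Y_0$ is empty. There $K_1=S1$ vanishes for $|k|+|l|<mn$, because $S$ removes $mn$ boxes.

The factors of $\Theta$ in this vacuum are $(l_s-m+r)\epsilon_1+(k_r-n+s)\epsilon_2$. In an $m\times n$ rectangle, cover the first $k_r$ cells of row $r$ and the last $l_s$ cells of column $n+1-s$. If $|k|+|l|<mn$, some cell is uncovered. Choose an uncovered cell $(r,n+1-s)$ that maximizes row index minus column index. Its left and lower neighbours are covered or lie outside the rectangle, which forces $k_r=n-s$ and $l_s=m-r$. So $\Theta$ also vanishes.

Thus $K_1-\Theta$ has degree less than $mn$ and vanishes for $|k|+|l|<mn$. It is zero by (A.ii) of Appendix A, applied after translating $u$ by $\mu_1$ and $v$ by $\mu_2$.

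**Reflection of one flavor.** We claim that

$$
e^{-\mathcal F}\rho_\nu=(-1)^{|Y|}\rho_{\tilde\nu},\qquad \tilde\nu=a_1+a_2+Q-\nu . \tag{5.2}
$$

Put $\mathcal F_1=\mathcal F[Px]$, $\Sigma=a_1+a_2+Q$ and $h=\mathcal F1=\sum_\square(2\xi-\Sigma)$. By (2.5), $(h-\mathcal F_1+\nu\mathcal F)\rho_\nu=0$. Since $h\neq0$ on nonempty tuples, this equation and $\rho_\nu(\emptyset)=1$ determine $\rho_\nu$.

Up to a rescaling of the fixed point basis and a shift of $x$, the operators (2.5) are generators of the affine Yangian of $\mathfrak{gl}_1$ acting on the cohomology of the instanton moduli spaces. They obey the Serre relation $[\mathcal F,[\mathcal F,\mathcal F_1]]=0$ [10]. Together with $[h,\mathcal F]=2\mathcal F_1-\Sigma\mathcal F$, this gives

$$
e^{-\mathcal F}(h-\mathcal F_1+\nu\mathcal F)\,e^{\mathcal F}=h+\mathcal F_1-\tilde\nu\mathcal F .
$$

Both sides of (5.2) are annihilated by this operator and equal $1$ on the empty tuple, so they agree.

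**Removing one flavor from the kernel.** In this step $R$ is any monic polynomial of degree at most one. Put

$$G^v_\nu=\frac{\rho^v_\nu}{\Pi^v_\nu}\,K_{R\cdot(x-\nu)},$$

and define $G^u_\nu$ likewise. We claim that, for arbitrary $u$,

$$
e^{-\mathcal F^v}G^v_\nu=(-1)^{|l|}\,\rho^v_{\hat\nu}\,K_R . \tag{5.3}
$$

For generic $u$ and $v$ as in (2.4), only terms with $\beta_j\le l_j$ contribute to (3.4). Their denominators $v_j-t\epsilon_1-\nu$ are cancelled by $\rho^v_\nu$. Hence $G^v_\nu$ is a polynomial in $\nu$ of degree at most $|l|$, with leading term $(-\nu)^{|l|}K_R$. As $K$ is polynomial in $u$, this holds for all $u$. Similarly $G^u_\nu$ is polynomial in $\nu$.

The two sides of (5.3) thus have the same leading term in $\nu$. It remains to show that the left side vanishes at the $|l|$ distinct zeros of $\rho^v_{\hat\nu}$.

Let $S_R=\Pi_R\,\rho_R^{-1}S\rho_R$. Lemma (b) and (3.5) give $S_R\mathcal F=\mathcal F^0S_R$. With (5.2) this yields

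$$e^{-\mathcal F^v}S_R\,\rho_\nu=e^{\mathcal F^u}S_R\,(-1)^{|Y|}\rho_{\tilde\nu}.$$

Written out, this is

$$
\frac{\rho_\nu(Y_0)\rho^u_\nu}{\Pi^u_\nu}\;e^{-\mathcal F^v}G^v_\nu=\frac{\rho_{\tilde\nu}(Y_0)\rho^v_{\tilde\nu}}{\Pi^v_{\tilde\nu}}\;e^{\mathcal F^u}\big[(-1)^{|Y|-mn}G^u_{\tilde\nu}\big]. \tag{5.4}
$$

We are free to choose $\vec m$. Put all $m$ rows in one colour $A$, and let $A'$ be the other colour.

In the prefactor on the right of (5.4), $\Pi^v$ cancels the last $m$ boxes of each column of colour $A$. What remains is the colour $A$ part of $\rho^v_{\tilde\nu+m\epsilon_1}=\rho^v_{\hat\nu}$. Its zeros have $\tilde\nu\in\mu_A+\Gamma$ and $\nu\in\mu_{A'}+\Gamma$, where $\Gamma=\mathbb Z\epsilon_1+\mathbb Z\epsilon_2$. At such points the colour $A'$ factors on the right, and the prefactor on the left, are finite and nonzero.

So $e^{-\mathcal F^v}G_\nu^v$ vanishes at these zeros for every $k$. The points $u(k)$ are Zariski dense, so it vanishes for all $u$. Taking $A=1$ and $A=2$ gives all $|l|$ zeros, which proves (5.3).

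**Two Pfaff transformations.** For the weight $\omega^v\rho^v_\lambda$, the adjoint of $\mathcal F^v$ is the operator $E_\lambda$ obtained from $E$ at $m=0$ by inserting the factors $v_j+\epsilon_1-\lambda$. The residue theorem gives

$$E_\lambda1=\epsilon_2\sum_j(v_j+\epsilon_1-\lambda)-\binom n2\epsilon_2^2=|l|+\theta(\lambda),\qquad \theta(\lambda)=\theta(0)-n\epsilon_2\lambda .$$

Hence $e^{-E_\lambda}q^{|l|}=q^{|l|}(1+q)^{-|l|-\theta(\lambda)}$. So whenever $e^{-\mathcal F^v}G=(-1)^{|l|}G'$,

$$
\sum_lq^{|l|}\omega^v\rho^v_\lambda\,G=(1-q)^{-\theta(\lambda)}\sum_l\Big(\frac q{q-1}\Big)^{|l|}\omega^v\rho_\lambda^v\,G' . \tag{5.5}
$$

By telescoping, $G^v_\nu=\rho^v_{\nu+m\epsilon_1}K_{R\cdot(x-\nu)}/\Pi^v_\nu(Y_0)$. We apply (5.3) and (5.5) to the $l$ sum in (3.6) twice. We first remove $\nu_2$, with $\lambda=\nu_1+m\epsilon_1$, and then remove $\nu_1$, with $\lambda=\hat\nu_2$.

The argument returns to $q$, the kernel becomes $K_1=\Theta$, and the factor $\Pi_R^v(Y_0)$ cancels. The power of $1-q$ is $\theta(\hat\nu_2)-\theta(\nu_1+m\epsilon_1)=\Delta$. This proves (5.1). ∎

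The identity extends to the ellipsoid. Since $\Upsilon(Q-x)=\Upsilon(x)$, the constant $\mathcal C_{0,\vec n}$ is invariant under $\nu_f\to\hat\nu_f$. Writing $\Theta=\sum_pf_p(u)g_p(v)$ and using (4.3) and (4.4),

$$
\mathcal R_{\vec m,\vec n}=\frac{\mathcal C_{0,0}(\hat\nu)}{\kappa^2(q\bar q)^{mn}}\,\big[(1-q)(1-\bar q)\big]^{\Delta}\sum_{p,p'}\langle f_p,f_{p'}\rangle_{\vec m}\,\langle g_p,g_{p'}\rangle_{\vec n},
$$

where the two correlators have masses $\nu+n\epsilon_2$ and $\hat\nu$.

In the variables $w_j=\mu_1+\mu_2-v_j$ we have $\Theta=\prod(u_i-w_j)$, the determinant of one bifundamental 0d Fermi multiplet. The $w_j$ run in the opposite direction to the $v_j$, so the two FI parameters are opposite. This is the coupling proposed in [6].

That paper writes each symmetric defect in the Fermi description as a linear quiver. The quiver coincides with SQCDA at rank one, and for a single defect the two were matched in [11]. Our proof is for the SQCDA form.

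By the AGT relation [12], (5.1) is also a closed formula, up to the usual prefactors, for every Virasoro four-point block with one degenerate field $V_{\langle m+1,n+1\rangle}$ and three generic fields.

## 6 Discussions

The instanton factor left unfactorized in [1] has three effects, all explicit. It inserts a polynomial at each pole, it shifts the anti-fundamental masses of each vortex theory by the winding number of the other, and it supplies the factor $\kappa^{-2}(q\tilde q)^{-mn}$.

Equation (3.3) holds for an arbitrary function $F$. It therefore also covers 4d chiral ring insertions and bifundamental couplings to further gauge nodes, as studied in [4]. In each case the intersection is replaced by the finite difference operator $S$.

Two questions remain open here. Our identities hold residue by residue, and we make no claim about the convergence of the sum over all $m,n$. For $N>2$ the Fermi description of [6] involves a quiver with an innermost node of rank $(N-1)n$. Result 1 gives the finite factorization that this description predicts, but we have not identified $K_R$ with that quiver.

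## Appendix A Proof of the Lemma

The degree of a rational function means its order of growth under $(u,v)\to t(u,v)$.

In a product of lowering operators, multiply every argument by a function $\pi$. The coefficient of $T^{-\alpha}T^{-\beta}$ is then multiplied by

$$\prod_i\prod_{t=0}^{\alpha_i-1}\pi(u_i-t\epsilon_2)\prod_j\prod_{t=0}^{\beta_j-1}\pi(v_j-t\epsilon_1),$$

whatever the product is. So it suffices to prove (b) with $P$ replaced by $1$.

**Interpolation.** This argument follows the theory of interpolation polynomials [13]. Take $N=1$ and $P=x$, so that $\mathcal F1=|Y|$ and $\mathcal F^01=|k|+|l|$.

The operator $\mathcal G=|Y|-\mathcal F$ acts on $\Lambda$, and $\mathcal G^0=|k|+|l|-\mathcal F^0$ acts on symmetric polynomials. Each equals the Euler operator plus terms that lower the degree. So both are diagonalizable, and an eigenvector with eigenvalue $d$ has degree $d$.

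(A.i) *If $\mathcal Gg=dg$, then $g(Y)=0$ for $|Y|<d$.* This follows by induction from $(|Y|-d)g=\mathcal Fg$.

(A.ii) *A symmetric polynomial of degree at most $d$ that vanishes for $|k|+|l|\le d$ is zero.* Indeed, $\mathcal G^0$ preserves the vanishing condition, so we may assume that $\mathcal G^0g=eg$ with $e\le d$. Then $(|k|+|l|-e)g=\mathcal F^0g$ propagates the vanishing to all $k,l$, and these points are Zariski dense.

**A vanishing criterion.** Let $\mathcal W$ be a linear combination of products of $p>mn$ lowering operators with polynomial arguments, with all $\mathcal F^u,\mathcal F^v$ to the left of all $\mathcal F$. *If its coefficients have degree at most $-p$, then $\mathcal W=0$.*

To prove this, multiply all arguments by $x$, so that the coefficients have degree at most $0$. Let $g\in\Lambda$ satisfy $\mathcal Gg=dg$. Then $\mathcal Wg$ is a symmetric polynomial of degree at most $d$.

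Its value at $(k,l)$ involves $g$ only on diagrams with $|k|+|l|+mn-p$ boxes. By (A.i) it vanishes for $|k|+|l|\le d$, and by (A.ii) it is zero. So $\mathcal W$ annihilates $\Lambda$. For generic $(u,v)$, the algebra $\Lambda$ separates the finitely many shifted points occurring in $\mathcal W$. Hence $\mathcal W=0$.

**Part (a).** Let $\mathrm{ad}\,\mathcal W=\mathcal W\mathcal F[1]-\mathcal F^0[1]\mathcal W$, so that $(mn)!\,S[1]=\mathrm{ad}^{mn}1$. Represent $T_i^{-1},T_j^{-1}$ by symbols $\tau_i,\sigma_j$, and put

$$\partial=\sum_i\tau_i\partial_{u_i}+\sum_j\sigma_j\partial_{v_j},\qquad \mathsf r=\prod_{i,j}(u_i-v_j).$$

The leading symbol of $\mathcal F[1]-\mathcal F^0[1]$ is $\sum(\tau_i-\sigma_j)/(u_i-v_j)=\partial\log\mathsf r$. The commutator with $\mathcal F^0[1]$ acts on leading symbols as $\partial$, since shifting the coefficients of $\mathcal F^0[1]$ costs two degrees.

So $\mathrm{ad}$ lowers the degree by at least one and acts on leading symbols as $\mathsf r^{-1}\partial\,\mathsf r$. Thus $\mathrm{ad}^p1$ has degree at most $-p$, with leading symbol $\mathsf r^{-1}\partial^p\mathsf r$. Taking $p=mn$ gives (a).

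**Part (b).** The criterion applies to $\mathrm{ad}^{mn+1}1$, which proves the first relation. For the second we may take $\nu=0$. Consider

$$\mathcal W=S[1]\,\mathcal F[x]-\big(\mathcal F^u[x-n\epsilon_2]+\mathcal F^v[x-m\epsilon_1]\big)S[1].$$

The terms of degree $1-mn$ cancel. With $\mathsf s$ the leading symbol in (a), the terms of degree $-mn$ are

$$
\mathsf s\sum_{i,j}\frac{u_i\tau_i-v_j\sigma_j}{u_i-v_j}
+\Big(\sum u_i\tau_i\partial_{u_i}+\sum v_j\sigma_j\partial_{v_j}\Big)\mathsf s
-\Big(\sum\tau_i^2\partial_{\tau_i}+\sum\sigma_j^2\partial_{\sigma_j}\Big)\mathsf s
+\mathsf s\Big(n\sum\tau_i+m\sum\sigma_j\Big).
$$

The first two terms cancel. The third equals $-\mathsf s\sum_{i,j}(\tau_i+\sigma_j)$ and cancels the fourth. So $\mathcal W$ has degree at most $-mn-1$, and it vanishes by the criterion.

**Part (c).** Choose $s_{\alpha\beta}\ne0$ with $\alpha_1$ maximal. In both relations of (b), consider the term with one further factor $T_1^{-1}$. Only $s_{\alpha\beta}$ contributes to it.

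The first relation equates two nonzero expressions. The second equates the same expressions multiplied by $u_1-\alpha_1\epsilon_2$ and $u_1-n\epsilon_2$ respectively. Hence $\alpha_1=n$. The other variables are treated in the same way. ∎

## Appendix B Two simple tests

Put $x=\mu_1-\mu_2$.

Take $N=N_f=2$, $\vec m=(1,0)$ and $\vec n=(0,1)$. The one-instanton term from (2.2) is

$$
\frac{\epsilon_1(x-\epsilon_1)}{(x-\epsilon_1+\epsilon_2)(x+2\epsilon_2)}-\frac{\epsilon_2(x+\epsilon_2)}{(x-\epsilon_1+\epsilon_2)(x-2\epsilon_1)} .
$$

In (3.6) the kernel is $k\epsilon_2+l\epsilon_1$. The terms with $k+l=1$ give $1$, and those with $k+l=2$ give

$$
\frac1Q\Big[\frac{\epsilon_1(\epsilon_1+2\epsilon_2)}{x+2\epsilon_2}-\frac{\epsilon_2(\epsilon_2+2\epsilon_1)}{x-2\epsilon_1}\Big].
$$

Both expressions equal $\big[(\epsilon_1-\epsilon_2)x-2(\epsilon_1^2+\epsilon_1\epsilon_2+\epsilon_2^2)\big]\big/\big[(x+2\epsilon_2)(x-2\epsilon_1)\big]$.

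Next take $N=2$, $N_f=4$, $\vec m=(2,0)$ and $\vec n=(1,0)$. Here the one-box diagram is small, and its weight is $(2\epsilon_1+\epsilon_2)R(\mu_1-\epsilon_1)/(x-\epsilon_1)$. In (5.1) the terms $|k|=1$ and $|l|=1$ and the factor $(1-q)^\Delta$ give

$$
\frac{2\epsilon_1R(\mu_1-\epsilon_1)}{x-\epsilon_1}+\frac{\epsilon_2R(\mu_2)}{x-\epsilon_1}-\epsilon_2(\nu_1+\nu_2-\mu_1-\mu_2+\epsilon_1),
$$

which is the same.
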